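\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title[GW/DT for $\mathbf{P}^2$-bundles by a dimension count]{The Leading Term of the GW/DT Correspondence for $\mathbf{P}^2$-Bundles by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gholampour and Song that the equivariant GW/DT correspondence for $\mathbf{P}^2$-bundles over curves holds in its leading term. A dimension count in one family of bundles eliminates all reducible curves. The proof applies to every section class, with no condition on the degrees of the line bundles.
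\end{abstract}

\maketitle

\section{Introduction}

The conjectures of \cite{MNOP} and \cite{BP} relate the counts of stable maps and of ideal sheaves on a threefold. Gholampour and Song \cite{GS} verified the leading term of the equivariant conjecture for two curve classes on a $\mathbf{P}^2$-bundle over a curve, by evaluating both sides. Their Gromov-Witten side comes from the trace formula of \cite{Gh}, which rests on degeneration and relative localization. Their Donaldson-Thomas side is a virtual localization on the Hilbert scheme. On both sides the work is caused by sections with a fiber curve attached. We show that such curves can be discarded for dimension reasons, after which there is no need to evaluate either side. The only curve count we use is the classical degree one contribution of a smooth curve. In particular, we do not use the general correspondence theorems of \cite{MOOP}, \cite{PP} or \cite{Par}, although our strategy is indebted to \cite{Par} (see Remark~\ref{credit}).

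Fix a smooth connected complex projective curve $C$ of genus $g$, and put
\[E=\cO\oplus L_1\oplus L_2,\qquad \deg L_i=k_i.\]
Let $X=\mathbf{P}(E)$ be the bundle of lines in $E$, with the torus $T=(\mathbf{C}^*)^3$ scaling the three summands. Write $t_0,t_1,t_2$ for the equivariant parameters, $\beta_0$ for the class of the section $\mathbf{P}(\cO)$, and $f$ for the class of a line in a fiber. For an integer $r$, set
\[\beta=\beta_0+rf,\qquad m=k_1+k_2+3r,\qquad d=-K_X\cdot\beta=m+2-2g.\]

The two partition functions are
\[
Z^{GW}_\beta=\sum_h u^{2h-2+d}\int_{[\Mbar^\bullet_h(X,\beta)]^{vir}}1,\qquad
Z^{DT}_\beta=\sum_n q^n\int_{[I_n(X,\beta)]^{vir}}1.
\]
As in \cite{BP}, $\Mbar^\bullet_h(X,\beta)$ consists of genus $h$ stable maps whose domains may be disconnected but have no contracted connected component, and $I_n(X,\beta)$ is the Hilbert scheme of curves $Y$ of class $\beta$ with $\chi(\cO_Y)=n$. The integrals are equivariant and lie in $\mathbf{Q}[t_0,t_1,t_2]$. The reduced series $(Z^{DT}_\beta)'$ is $Z^{DT}_\beta$ multiplied by $M(-q)^{-\int_Xc_3(T_X\otimes K_X)}$, where $M(q)=\prod_{n\geq1}(1-q^n)^{-n}$. This factor is $1+O(q)$.

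\subsection*{GW/DT Conjecture.} With $(-q)^{1/2}=e^{iu/2}$,
\begin{equation}\label{conj}
(-q)^{d/2}(-i)^{d}\,Z^{GW}_\beta=(Z^{DT}_\beta)'.
\end{equation}

\begin{thm}\label{main}
For all $g\geq 0$ and all integers $k_1,k_2,r$, the conjecture holds for the leading term in $q$. That is, both sides of \eqref{conj} have the form
\[P_\beta\,q^{1-g}+O(q^{2-g})\]
with the same polynomial $P_\beta\in\mathbf{Q}[t_0,t_1,t_2]$.
\end{thm}

Theorem 1 of \cite{GS} is the case $r\in\{0,1\}$ and $k_1,k_2\leq0$.

We define $P_\beta$ in Section~\ref{sec:family}. In Sections~\ref{sec:GW} and~\ref{sec:DT} we prove that
\[Z^{GW}_\beta=P_\beta\Big(2\sin\frac u2\Big)^m\qquad\text{and}\qquad Z^{DT}_\beta=P_\beta\,q^{1-g}+O(q^{2-g})\]
(Propositions~\ref{GW} and~\ref{DT}). These imply Theorem~\ref{main}: since $-2i\sin\frac u2=(-q)^{-1/2}(1+q)$ and $d=m+2-2g$, the left side of \eqref{conj} equals $P_\beta\,q^{1-g}(1+q)^m$.

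\section{A Deformation of $X$}\label{sec:family}

Let $E'$ be any rank three bundle of degree $k_1+k_2$ on $C$. On $\mathbf{P}(E')$ we write $\beta_0+jf$ for the class that has degree one over $C$ and degree $j$ on $\cO(1)$. A section in this class is a line subbundle $A\subset E'$ of degree $-j$. Its normal bundle $N=\mathcal{H}om(A,E'/A)$ satisfies
\[\deg N=m+3(j-r),\qquad \chi(N)=d+3(j-r).\]
We use the equivariant Chow groups $A^T_*$ of \cite{EG}, with rational coefficients.

\begin{prop}\label{family}
There are a smooth quasi-projective $T$-variety $B$, a fixed point $o\in B$, an equivariant vector bundle $\mathcal{E}$ on $B\times C$ with $\mathcal{E}_o=E$, and an invariant open set $U\subset B$ with the following properties.
\begin{enumerate}
\item[(a)] For $b\in U$, every effective $1$-cycle of class $\beta$ on $\mathbf{P}(\mathcal{E}_b)$ is a section.
\item[(b)] The scheme $S$ of pairs $(b,\sigma)$, where $b\in U$ and $\sigma$ is a section of $\mathbf{P}(\mathcal{E}_b)$ of class $\beta$, is smooth of pure dimension $\dim B+d$. The projection $\nu:S\to U$ is proper.
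\item[(c)] The restriction $A^T_{\dim B+d}(B)\to A^T_{\dim B+d}(U)$ is an isomorphism.
\end{enumerate}
\end{prop}

The point $o$ need not lie in $U$, and $S$ or $U$ may be empty.

\medskip
\textsc{Proof:}
Choose an effective divisor $D$ such that $F=E(D)$ satisfies $\Ext^1(E,F)=0$. Consider the Quot scheme of rank three subsheaves $E'\subset F$ of degree $k_1+k_2$. It is smooth, because $F/E'$ is torsion and so $\Ext^1(E',F/E')=0$. The torus acts on it and fixes the point $o=[E\subset F]$. Let $B$ be the component containing $o$ of the open set where $\Ext^1(E',F)=0$, and let $\mathcal{E}$ be the universal subsheaf. By this vanishing, the Kodaira-Spencer map
\[T_bB=\Hom(\mathcal{E}_b,F/\mathcal{E}_b)\longrightarrow\Ext^1(\mathcal{E}_b,\mathcal{E}_b)\]
is surjective for every $b\in B$.

Let $S_j$ be the scheme of pairs $(b,A)$, where $b\in B$ and $A\subset\mathcal{E}_b$ is a line subbundle of degree $-j$. By the deformation theory of subsheaves \cite[\S2.2]{HL}, formally near $(b,A)$ it is cut out of $B\times H^0(N)$ by $h^1(N)$ equations whose linear part is
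\[T_bB\longrightarrow H^1(\mathcal{E}nd\,\mathcal{E}_b)\longrightarrow H^1(N).\]
The second arrow is also surjective, since $\mathcal{E}nd\,\mathcal{E}_b\to N$ is a surjection of sheaves on a curve. Hence $S_j$ is smooth of pure dimension $\dim B+d+3(j-r)$. It is empty for $j\ll0$, because $A\subset F$.

Let $Z\subset B$ be the closure of the union of the images of the $S_j$ with $j<r$, and let $U=B\setminus Z$. Then $Z$ is invariant and
\[\dim Z\leq\dim B+d-3.\]
Thus $A^T_{\dim B+d}(Z)=0$, and the excision sequence gives (c).

An effective cycle of class $\beta$ has degree one over $C$, so it is the sum of a section and of curves in the fibers. If a fiber curve occurs, the section has class $\beta_0+jf$ with $j<r$, and $b\in Z$. This proves (a). Likewise, for $b\in U$ every rank one subsheaf of $\mathcal{E}_b$ of degree $-r$ is saturated. So $S=S_r|_U$ is an entire relative Quot scheme over $U$ and is proper over $U$, which completes (b). \qed

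\medskip
By (c), there is a unique class $\Gamma\in A^T_{\dim B+d}(B)$ with $\Gamma|_U=\nu_*[S]$. We define $P_\beta$ to be its Gysin restriction to $o$:
\[P_\beta=\Gamma|_o\in A^T_*(o)=\mathbf{Q}[t_0,t_1,t_2].\]

Put $\cX=\mathbf{P}(\mathcal{E})$, with projection $\pi:\cX\to C$. We use deformation invariance in its standard form \cite{Be,BF,Th,HT}. The relative moduli spaces $\Mbar^\bullet_h(\cX/B,\beta)$ and $I_n(\cX/B,\beta)$ are proper over $B$. They carry equivariant virtual classes of dimension $\dim B+d$, compatible with restriction to $U$ and with Gysin restriction to $o$. Combined with (c), this gives the following rule.
\begin{enumerate}
\item[$(*)$] \emph{If the virtual class of one of these spaces, restricted over $U$, pushes forward to $a\,\nu_*[S]$ with $a\in\mathbf{Q}$, then the corresponding invariant of $X$ is $aP_\beta$.}
\end{enumerate}
Indeed, the pushforward of the whole virtual class to $B$ must then be $a\Gamma$, and its restriction to $o$ is the invariant of $X$.

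\section{The Gromov-Witten Theory of $X$}\label{sec:GW}

\begin{prop}\label{GW}
We have $Z^{GW}_\beta=P_\beta\,\big(2\sin\frac u2\big)^m$.
\end{prop}

We first recall the contribution of a smooth curve. Write $\Mbar_h=\Mbar_h(C,1)$ for the space of degree one stable maps to $C$. It is empty for $h<g$ and has virtual dimension $2h-2g$.

Let $\rho:\Sigma\to W\times C$ be a family of such maps over a base $W$. Each domain is a copy of $C$ with disjoint contracted curves attached, each at a single node. So over a point of $W$, the cone of $\cO\to\mathbf{R}\rho_*\cO_\Sigma$ is a sheaf of length $h-g$ placed in degree one. This cone commutes with derived base change, so over $W$ it is $\mathcal{T}[-1]$ for a sheaf $\mathcal{T}$ that is flat and finite over $W$. In particular,
\begin{equation}\label{stein}
\rho_*\cO_\Sigma=\cO_{W\times C}.
\end{equation}
For a vector bundle $N$ on $W\times C$, let $V(N)$ be the pushforward of $N\otimes\mathcal{T}$ to $W$. It is a vector bundle of rank $(h-g)\operatorname{rk}N$, and $N\mapsto V(N)$ is exact. Writing $\mathbf{R}\Gamma$ for derived pushforward to $W$, the projection formula gives an exact triangle
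\begin{equation}\label{triangle}
\mathbf{R}\Gamma(C,N)\xrightarrow{\ \rho^*\ }\mathbf{R}\Gamma(\Sigma,\rho^*N)\longrightarrow V(N)[-1].
\end{equation}

For every rank two bundle $N$ of degree $m$ on $C$, one has
\begin{equation}\label{sine}
\int_{[\Mbar_h]^{vir}}e(V(N))=a_h,\qquad\text{where}\quad
\sum_{h\geq g}a_hu^{2h-2g}=\Big(\frac{\sin(u/2)}{u/2}\Big)^m.
\end{equation}
This is Pandharipande's formula for degenerate contributions \cite[Theorems 2 and 3]{Pan}. A reference covering all degrees is the degree one case of \cite[Theorem 7.1]{BP}. It says that for line bundles $N_1,N_2$ of degrees $m_1,m_2$, scaled with weights $t,-t$,
\begin{multline*}
\sum_hu^{2h-2g}\int_{[\Mbar_h]^{vir}}e\big(-\mathbf{R}\Gamma(\Sigma,\rho^*(N_1\oplus N_2))\big)\\
=t^{g-1-m_1}(-t)^{g-1-m_2}\Big(\frac{\sin(u/2)}{u/2}\Big)^{m_1+m_2}.
\end{multline*}
The monomial on the right is $e(-\mathbf{R}\Gamma(C,N_1\oplus N_2))$, so by \eqref{triangle} this is \eqref{sine} for split $N$. Any $N$ is an extension of line bundles, and the general case follows from the exactness of $V$.

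\begin{lem}\label{product}
There is an equivariant isomorphism $\Mbar^\bullet_h(\cX/B,\beta)|_U\cong S\times\Mbar_h$ under which the virtual class is
\[e(V(N))\cap\big([S]\times[\Mbar_h]^{vir}\big),\]
where $N$ is the normal bundle of the universal section over $S$.
\end{lem}

\textsc{Proof:}
A pair $(\sigma,\rho)$ gives the stable map $\sigma\circ\rho$. Conversely, let $\varphi$ be a family of stable maps of class $\beta$ over a $U$-scheme $W$. By Proposition~\ref{family}(a), the image cycle of each map is a section, and so each domain is connected. Hence $\rho=\pi\circ\varphi$ is a family of degree one stable maps to $C$, and $\varphi$ is constant on the fibers of $\rho:\Sigma\to W\times C$. As $\rho$ is proper and satisfies \eqref{stein}, we have $\varphi=\sigma\circ\rho$ for a unique family of sections $\sigma$. This gives the isomorphism.

The morphism $S\times\Mbar_h\to U\times\Mbar_h$ now has two relative perfect obstruction theories. Deforming the section $\sigma$ gives one with tangent complex $\mathbf{R}\Gamma(C,N)$. Deforming the lift $\varphi$ of $\rho$ gives one with tangent complex $\mathbf{R}\Gamma(\Sigma,\varphi^*T_\pi)=\mathbf{R}\Gamma(\Sigma,\rho^*N)$, where $T_\pi$ is the tangent bundle along the $\mathbf{P}^2$ fibers. Consider the virtual pullback of $[U]\times[\Mbar_h]^{vir}$ by each.

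The first pullback is $[S]\times[\Mbar_h]^{vir}$, because $S$ is smooth of the expected dimension. The second is the Gromov-Witten virtual class. Indeed, the sequence
\[0\to T_\pi\to T_{\cX/B}\to\pi^*T_C\to0\]
gives a compatible triple of obstruction theories over the product of $U$ with the stack of prestable curves, and virtual pullbacks compose for compatible triples \cite[Theorem 4.8]{Man}.

The two theories are induced by the differentials of the universal maps $\sigma$ and $\sigma\circ\rho$. So the second is the composite of the first with the arrow $\rho^*$ of \eqref{triangle}. By that triangle, the vector bundle stack of the first theory, which contains the normal cone, is a subbundle of that of the second with quotient $V(N)$. The two pullbacks therefore differ by the excess class $e(V(N))$. \qed

\medskip
\textsc{Proof of Proposition \ref{GW}:}
The class in Lemma~\ref{product} has the same dimension as $S$. Its pushforward to $S$ is therefore a combination of the components of $S$, with coefficients given by its degrees on the fibers. By \eqref{sine} these all equal $a_h$, so its pushforward to $U$ is $a_h\nu_*[S]$. By $(*)$, the genus $h$ invariant of $X$ is $a_hP_\beta$ for $h\geq g$, and is zero for $h<g$. Since $2h-2+d=(2h-2g)+m$, summing over $h$ gives the result. \qed

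\section{The Donaldson-Thomas Theory of $X$}\label{sec:DT}

\begin{prop}\label{DT}
We have $Z^{DT}_\beta=P_\beta\,q^{1-g}+O(q^{2-g})$.
\end{prop}

\textsc{Proof:}
Let $b\in U$, and let $Y\subset\cX_b$ be a subscheme of class $\beta$. By Proposition~\ref{family}(a), $Y$ contains a section $\sigma(C)$, and the kernel of $\cO_Y\to\cO_{\sigma(C)}$ has finite length. Thus $\chi(\cO_Y)\geq1-g$, with equality exactly when $Y=\sigma(C)$.

It follows that $I_n(\cX/B,\beta)|_U$ is empty for $n<1-g$. Since sections form an open subscheme of the Hilbert scheme, it also follows that $I_{1-g}(\cX/B,\beta)|_U=S$ as schemes. This scheme is smooth and its dimension is the virtual dimension, so its virtual class is $[S]$. Now apply $(*)$. \qed

\medskip
This completes the proof of Theorem~\ref{main}.

\begin{rem}
The value of $P_\beta$ was not needed, but the usual method of counting line subbundles (compare \cite{OT}, \cite{Gi}) gives it. Let $\mathcal{P}$ be a normalized Poincar\'e bundle for $J=\operatorname{Pic}^r(C)$. Represent the derived pushforward of $\mathcal{P}\otimes\mathcal{E}$ to $B\times J$ by an equivariant complex of vector bundles $R_0\to R_1$. Over $U$, the zero scheme of $\cO(-1)\to R_1$ in $\mathbf{P}(R_0)$ is $S$, and it has the expected dimension. So $\Gamma$ is the pushforward of $e(R_1(1))$, and $P_\beta=\int_Jc_{g-d}(R_1-R_0)|_o$.

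Put $L_0=\cO$ and $k_0=0$, and give $L_i$ the weight $-t_i$ as in \cite{GS}. By Grothendieck-Riemann-Roch, $L_i$ contributes the factor $(1-t_i)^{g-1-r-k_i}\exp(\theta/(1-t_i))$ to the total Chern class, where $\theta$ is the theta class. Using $\int_J\theta^g=g!$ and extracting the part of degree $-d$, we get
\[
P_\beta=\sum_{l=0}^2\Res_{z=t_l}\ \prod_{i=0}^2(z-t_i)^{g-1-r-k_i}\Big(\sum_{i=0}^2\frac1{z-t_i}\Big)^g\,dz.
\]
For $r=1$ and $k_1,k_2<-1$, the only pole is at $t_0$. With $s_i=t_0-t_i$, the residue is
\[s_1^{g-3-k_1}s_2^{g-3-k_2}\big((2g-2-k_1)s_2+(2g-2-k_2)s_1\big),\]
in agreement with Propositions 2 and 3 of \cite{GS}.
\end{rem}

\begin{rem}\label{credit}
The strategy of enlarging a family until the curves are unobstructed, and then reducing to smooth curves by a dimension count, is taken from Pardon \cite{Par}, who follows Ionel and Parker \cite{IP}. Pardon uses local analytic deformations and assumes that all components of the curves have nonnegative anticanonical degree. Here a single Quot scheme supplies the deformation, and the sections may have negative anticanonical degree. The dimension count for subbundles is classical; see \cite{La}. Lemma~\ref{product} is a version in families of the analysis of degree one covers in \cite{Pan}.
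\end{rem}

\end{document}
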